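\documentclass[12pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defin}[thm]{Definition}
\newtheorem{smpl}[thm]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pat}{\mathbf{pat}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\iqss}[2]{\bigl[\!\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\!\bigr]}

\begin{document}

\title[A telescoping proof of the pattern antipode formula]{A telescoping proof of the antipode formula for permutation and packed word patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{permutation patterns, packed words, Hopf algebras, antipode, cancellation-free}
\subjclass[2020]{16T30, 05A05}

\begin{abstract}
The functions that count patterns in permutations, or in packed words, span a Hopf algebra.
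Penaguiao and Vargas found a cancellation-free and grouping-free formula for its antipode, whose coefficients count interlacing quasi-shuffle signatures.

We give a short proof of their formula, for permutations and packed words at once.
Evaluated at a fixed word, the functions involved count tuples of pattern occurrences, and the antipode axiom becomes a telescoping sum.
The proof does not use Takeuchi's formula, species or posets of compositions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A formula of Takeuchi \cite{Tak71} writes the antipode of any connected filtered Hopf algebra as an alternating sum.
In combinatorial examples many terms of this sum cancel, and what survives often has a meaning of its own.
For graphs, Humpert and Martin \cite{HM12} found acyclic orientations.
For generalized permutahedra, Aguiar and Ardila \cite{AA17} found the faces of the polytope.
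Benedetti and Sagan \cite{BS17} showed that in many cases a sign-reversing involution accounts for the cancellation.

Permutation patterns give another example.
Vargas \cite{Var14} built a Hopf algebra from the functions that count them, and Penaguiao \cite{Pen22} placed it in a general theory of \textbf{pattern Hopf algebras}.
In \cite{PV22}, these two authors determined its antipode, along with that of its analogue for packed words.
Their proof starts from Takeuchi's formula.
It attaches a set of stable compositions to each covering of a word by patterns, shows that this set is an interval in a Boolean lattice, and cancels along the interval with an involution.
This settles packed words, and a Hopf algebra morphism then carries the result to permutations.
We know of no other proof in the literature.

In this paper we check the formula directly against the antipode axiom, after evaluating at a fixed word.
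A pattern function then counts tuples of occurrences in which \emph{every} occurrence lies below and to the left of the next.
Its proposed antipode counts, up to sign, the tuples in which \emph{no} occurrence does.
For two such counts, the sum in the antipode axiom telescopes.

The telescoping is classical.
It is a standard proof of a theorem of Fr\"oberg \cite{Fro75}, Carlitz, Scoville and Vaughan \cite{CSV76}, and Gessel \cite{Ges77}: given a relation on an alphabet, the series of words in which every letter is related to the next is inverse to the series, signed by length, of words in which no letter is related to the next.
A similar cancellation between neighbouring terms appears in Ehrenborg's computation of the antipode of quasisymmetric functions \cite{Ehr96}.
We also borrow the device of sorting tuples of occurrences by their union, which underlies the product rule for pattern functions; see \cite{Var14, Pen22} and the introduction of \cite{DV23}.
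Our contribution is to notice that the formula of \cite{PV22} is an instance of this inversion, with pattern occurrences as the letters.
All the steps are proved below.

In Section~\ref{sec:recursion} we write out the antipode axiom and illustrate the method on polynomials.
Section~\ref{sec:formula} contains the proof.

\subsection{Pattern functions and the main result}

A \textbf{packed word} is a finite sequence $\tau = \tau(1) \cdots \tau(m)$ whose set of letters is $[r] = \{1, \dots, r\}$ for some $r \geq 0$.
Its length is $|\tau| = m$.
A \textbf{permutation} is a packed word without repeated letters.
Throughout, $\W$ is either the set of all permutations or the set of all packed words, and a \textbf{word} is an element of $\W$.
The empty word $\emptyset$ is included.

For $I \subseteq [m]$, the word $\tau|_I$ is obtained by keeping the letters at the positions in $I$ and renumbering their distinct values $1, 2, \dots$ in increasing order.
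If $\tau|_I = \pi$, we call $I$ an \textbf{occurrence} of $\pi$ in $\tau$.
Let $\pat_\pi(\tau)$ be the number of such occurrences.

The \textbf{diagonal sum} $\pi \oplus \rho$ is $\pi$ followed by $\rho$, with the letters of $\rho$ raised by the number of distinct letters of $\pi$.
A nonempty word is \textbf{indecomposable} if it is not a diagonal sum of two nonempty words.
Each word is uniquely a diagonal sum of indecomposable ones: we cut it wherever all letters to the left are smaller than all letters to the right.

Fix any field $\mathbb K$, and let $\mathcal A(\W)$ be the span of the functions $\pat_\pi : \W \to \mathbb K$.
They form a basis, because $\pat_\pi(\pi) = 1$, while $\pat_\pi$ vanishes on all other words of length at most $|\pi|$.
The \textbf{pattern Hopf algebra} of \cite{Var14, Pen22, PV22} is $\mathcal A(\W)$ with the pointwise product $\mu$, the unit $\iota(1) = \pat_\emptyset = 1$, the counit $\epsilon(f) = f(\emptyset)$ and the coproduct
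\begin{equation}\label{eq:coproduct}
\Delta \pat_{\pi_1 \oplus \dots \oplus \pi_n} = \sum_{k=0}^n \pat_{\pi_1 \oplus \dots \oplus \pi_k} \otimes \pat_{\pi_{k+1} \oplus \dots \oplus \pi_n} \, ,
\end{equation}
where $\pi_1, \dots, \pi_n$ are indecomposable.

For sets $I, J$ of positions of a word $\tau$, we write
\[ I \prec J \quad \text{if} \quad a < b \text{ and } \tau(a) < \tau(b) \text{ for all } a \in I,\ b \in J \, . \]

\begin{defin}[Interlacing quasi-shuffle signatures, \cite{PV22}]
Let $\sigma, \pi_1, \dots, \pi_n$ be words.
Choose an occurrence $I_i$ of each $\pi_i$ in $\sigma$, with overlaps allowed.
If every position of $\sigma$ belongs to some $I_i$, we call $(I_1, \dots, I_n)$ a \textbf{quasi-shuffle signature}, or \textbf{QSS}, of $\sigma$ from $\pi_1, \dots, \pi_n$.
It is \textbf{interlacing} if $I_i \not\prec I_{i+1}$ for all $1 \leq i < n$.
The number of interlacing QSS is written $\iqss{\sigma}{\pi_1, \dots, \pi_n}$.
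\end{defin}

\begin{thm}[Antipode formula of Penaguiao and Vargas]\label{thm:main}
Let $\pi = \pi_1 \oplus \dots \oplus \pi_n$, where the words $\pi_i \in \W$ are indecomposable.
The antipode of $\mathcal A(\W)$ satisfies
\[ S(\pat_\pi) = (-1)^n \sum_{\sigma \in \W} \iqss{\sigma}{\pi_1, \dots, \pi_n} \pat_\sigma \, . \]
\end{thm}

This is \cite[Theorems 1.3 and 7.6]{PV22} for permutations, and \cite[Theorem 7.4]{PV22} for packed words.
The sum is finite, since only words with $|\sigma| \leq |\pi|$ have a QSS.
Each basis element appears once, and all interlacing QSS contribute with the same sign, so the formula is grouping-free and cancellation-free.

\begin{smpl}[The pattern $12 = 1 \oplus 1$]
The word $1$ has one QSS from $1, 1$, namely $(\{1\}, \{1\})$, and it is interlacing.
Each of $11$, $12$ and $21$ has two, namely $(\{1\}, \{2\})$ and $(\{2\}, \{1\})$.
These are all interlacing except for $(\{1\}, \{2\})$ in $12$.
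So for packed words
\[ S(\pat_{12}) = \pat_1 + 2 \pat_{11} + \pat_{12} + 2 \pat_{21} \, , \]
and for permutations the term $2\pat_{11}$ is absent.
\end{smpl}

\section{Computing the antipode by recursion}\label{sec:recursion}

\subsection{The antipode axiom}

The only fact about Hopf algebras that we need is the axiom $\mu \circ (S \otimes \id) \circ \Delta = \iota \circ \epsilon$.
By \eqref{eq:coproduct}, it says that $S(1) = 1$ and that
\begin{equation}\label{eq:axiom}
\sum_{k=0}^n S(\pat_{\pi_1 \oplus \dots \oplus \pi_k}) \, \pat_{\pi_{k+1} \oplus \dots \oplus \pi_n} = 0
\end{equation}
whenever $n \geq 1$ and $\pi_1, \dots, \pi_n$ are indecomposable.
The term $k = n$ is $S(\pat_{\pi_1 \oplus \dots \oplus \pi_n})$, so these equations determine $S$ by induction on $n$.

\subsection{The method on polynomials}

The following familiar computation is a model for the proof, although we do not use it later.

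\begin{smpl}[The polynomial Hopf algebra]
In $\mathbb Q[x]$ with $x$ primitive, Vandermonde's identity gives $\Delta \binom{x}{n} = \sum_k \binom{x}{k} \otimes \binom{x}{n-k}$.
To see that $S\binom{x}{n} = (-1)^n \binom{x+n-1}{n}$, it is therefore enough to check that
\[ \sum_{k=0}^n (-1)^k \binom{m+k-1}{k} \binom{m}{n-k} = 0 \qquad \text{for all integers } m, n \geq 1 \, . \]
Without its sign, the $k$-th term counts the sequences in $[m]^n$ with $a_1 \geq \dots \geq a_k$ and $a_{k+1} < \dots < a_n$.
Any such sequence has the form $a_1 \geq \dots \geq a_j < \dots < a_n$ for a unique $j \in [n]$.
It is counted exactly for $k = j-1$ and $k = j$, so the sum vanishes.
\end{smpl}

\section{The antipode formula for permutations and packed words}\label{sec:formula}

For nonempty words $\pi_1, \dots, \pi_n$, we abbreviate the sum in Theorem~\ref{thm:main} to
\[ T_{\pi_1, \dots, \pi_n} = \sum_{\sigma \in \W} \iqss{\sigma}{\pi_1, \dots, \pi_n} \pat_\sigma \, . \]
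For $n = 0$ this is $\pat_\emptyset = 1$.
A chain such as $I_1 \not\prec \dots \not\prec I_n$ always stands for conditions on consecutive sets only.

\subsection{Tuples of occurrences}

\begin{lm}[Evaluation at a word]\label{lm:count}
Let $\tau$ be a word, and let $\pi_1, \dots, \pi_n$ be nonempty words.
Among the tuples $(I_1, \dots, I_n)$ in which each $I_i$ is an occurrence of $\pi_i$ in $\tau$,
\begin{enumerate}
\item[(a)] exactly $\pat_{\pi_1 \oplus \dots \oplus \pi_n}(\tau)$ satisfy $I_1 \prec \dots \prec I_n$;
\item[(b)] exactly $T_{\pi_1, \dots, \pi_n}(\tau)$ satisfy $I_1 \not\prec \dots \not\prec I_n$.
\end{enumerate}
\end{lm}

\begin{proof}
For $n = 0$ there is one tuple, and both numbers are $1$.
Let $n \geq 1$.

(a) Take a set $U$ of $|\pi_1| + \dots + |\pi_n|$ positions of $\tau$, and cut it from left to right into pieces $I_1, \dots, I_n$ of sizes $|\pi_1|, \dots, |\pi_n|$.
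By the definition of $\oplus$, the set $U$ is an occurrence of $\pi_1 \oplus \dots \oplus \pi_n$ if and only if each $I_i$ is an occurrence of $\pi_i$ and $I_i \prec I_j$ for all $i < j$.
As $\prec$ is transitive on nonempty sets, the last condition is equivalent to $I_1 \prec \dots \prec I_n$.
Each tuple in (a) arises in this way from exactly one $U$, its union.

(b) Sort the tuples in (b) by their union $U$.
Renumbering the positions in $U$, and the letters found there, in increasing order affects neither occurrences nor $\prec$.
So the tuples with union $U$ correspond to the interlacing QSS of $\tau|_U$ from $\pi_1, \dots, \pi_n$, and the total number is
\[ \sum_{U} \iqss{\tau|_U}{\pi_1, \dots, \pi_n} = \sum_{\sigma \in \W} \iqss{\sigma}{\pi_1, \dots, \pi_n} \pat_\sigma(\tau) \, . \qedhere \]
\end{proof}

\subsection{The telescoping sum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
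We show that $S(\pat_\pi) = (-1)^n T_{\pi_1, \dots, \pi_n}$ by induction on $n$.
For $n = 0$ both sides are $1$.

Let $n \geq 1$, fix a word $\tau$, and consider the tuples $(I_1, \dots, I_n)$ in which each $I_i$ is an occurrence of $\pi_i$ in $\tau$.
For $1 \leq j \leq n$, let $N_j$ be the number of tuples with
\[ I_1 \not\prec \dots \not\prec I_j \prec \dots \prec I_n \, . \]
For $0 \leq k \leq n$, Lemma~\ref{lm:count} shows that $P_k = T_{\pi_1, \dots, \pi_k}(\tau) \, \pat_{\pi_{k+1} \oplus \dots \oplus \pi_n}(\tau)$ is the number of tuples with
\[ I_1 \not\prec \dots \not\prec I_k \qquad \text{and} \qquad I_{k+1} \prec \dots \prec I_n \, . \]
In particular $P_0 = N_1$ and $P_n = N_n$.
For $0 < k < n$, either $I_k \prec I_{k+1}$ or $I_k \not\prec I_{k+1}$, and these two cases give $P_k = N_k + N_{k+1}$.
Hence
\[ \sum_{k=0}^n (-1)^k P_k = N_1 - (N_1 + N_2) + (N_2 + N_3) - \dots + (-1)^n N_n = 0 \, . \]
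Since $\tau$ was arbitrary,
\begin{equation}\label{eq:telescope}
\sum_{k=0}^n (-1)^k \, T_{\pi_1, \dots, \pi_k} \, \pat_{\pi_{k+1} \oplus \dots \oplus \pi_n} = 0 \, .
\end{equation}
By induction, the terms with $k < n$ in \eqref{eq:axiom} and \eqref{eq:telescope} agree.
So the terms with $k = n$ agree as well, which is the claim.
\end{proof}

\begin{smpl}[The sum for $\pi = 123$ and $\tau = 1324$]
Here $\pi = 1 \oplus 1 \oplus 1$, so the tuples are the triples of positions of $\tau$.
We have $\{a\} \prec \{b\}$ exactly when $a < b$ and $(a, b) \neq (2, 3)$.
Counting triples gives $(N_1, N_2, N_3) = (2, 18, 26)$, and \eqref{eq:telescope} evaluated at $\tau$ reads
\[ 1 \cdot 2 - 4 \cdot 5 + 11 \cdot 4 - 26 \cdot 1 = 2 - (2 + 18) + (18 + 26) - 26 = 0 \, . \]
\end{smpl}

\begin{obs}[Existence of the antipode]
The argument also shows that $\mathcal A(\W)$ has an antipode.
By \eqref{eq:telescope}, the linear map $\pat_\pi \mapsto (-1)^n T_{\pi_1, \dots, \pi_n}$ is a left convolution inverse of the identity.
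Exchanging $\prec$ and $\not\prec$ in the telescoping sum, and hence the two parts of Lemma~\ref{lm:count}, shows that it is a right inverse too.
\end{obs}

\end{document}
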